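\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{lem}{Lemma}
\def\S{{\mathcal S}}
\def\real{{\mathbb R}}
\def\hatf{\widehat f}
\def\step#1{\medskip\noindent$\underline{\text{Step #1}}$.\enspace}

\begin{document}

\title{Parity and positivity for Stein-Weiss potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Beckner's sharp form of Pitt's inequality with gradient terms is derived from
the Cauchy-Schwarz inequality and one Gaussian integral. The associated
Stein-Weiss kernel changes sign, but it becomes positive once functions are
split into even and odd parts in each coordinate. No expansion in spherical
harmonics is needed.
\end{abstract}
\maketitle

A sharp weighted inequality that is invariant under dilations is usually easy
to prove when it comes from a positive kernel: one applies the kernel to a
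power of $|x|$ and reads off the constant. The model case is Pitt's inequality
for the Fourier transform
$$\hatf(y)=\int_{\real^n}e^{2\pi ix\cdot y}f(x)\,dx$$
on the Schwartz class $\S(\real^n)$. Its best constant was found by Herbst
\cite{He} and by Beckner \cite{B95}.

\begin{thm}[Pitt's inequality]\label{pitt}
For $f\in\S(\real^n)$ and $0<\alpha<n$
$$\int_{\real^n}|f|^2|x|^{-\alpha}\,dx\le\pi^\alpha
\Big[\Gamma\Big(\frac{n-\alpha}4\Big)\Big/\Gamma\Big(\frac{n+\alpha}4\Big)\Big]^2
\int_{\real^n}|\hatf(y)|^2|y|^\alpha\,dy\ .$$
\end{thm}

The main theorem of \cite{B08} gives the best constant when $f$ is replaced by
$\nabla f$. The kernel then changes sign, and radial functions may fail to
detect the constant. The proof in \cite{B08} first treats radial functions, by
Young's inequality on $\real_+$, three convolutions of Riesz potentials and
analytic continuation. It then expands in spherical harmonics and uses
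Bochner's relation to apply both the radial result and Theorem~\ref{pitt} in
every dimension $n+2k$. One can instead work in Yafaev's framework \cite{Ya}
(see also \cite{GIT}). This retains the spherical harmonics, and requires the
Mellin transform of a Bessel function and the maximum of a quotient of gamma
functions along a vertical line. The case $\alpha=2$ is a Hardy-Rellich
inequality, treated with spherical harmonics in \cite{TZ} for $n\ge5$ and by a
short argument in \cite{Ca} for $n\ge3$.

The purpose of this note is to show that the gradient inequality is also a
statement about positive kernels. On functions that are odd in
$x_1,\dots,x_k$ and even in the other variables, the kernel may be replaced by
one that is positive on an orthant, and the function to apply it to is
$x_1\cdots x_k|x|^{-k-n/2}$. All $n$ and $\alpha$, radial or not, are handled
by the same calculation. Theorem~\ref{pitt} is not used. Apart from calculus,
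the only fact quoted is the formula for the Fourier transform of
$|x|^{-\alpha}$.

The individual tools are familiar. Testing a positive homogeneous kernel on a
power goes back to Schur and underlies \cite{SW}. For Theorem~\ref{pitt} it
appears as a ground state representation in \cite{FLS} and \cite{MV}, and the
latter is the closest model for Steps 4 and 5 below. Splitting by parity in
each coordinate is routine in Dunkl analysis \cite{NS}, and harmonic
polynomials serve as comparison functions in Hardy inequalities for odd and
antisymmetric functions \cite{Ki}. Step 2 is the expansion that proves the
first Griffiths inequality for spin systems \cite{Gi}, and Step 3 uses
Feynman's parametrization. The contribution here is to combine them so that
the sign of the gradient kernel is no longer an obstacle.

\section{Pitt's inequality with gradient terms}

Throughout, $n\ge2$ and $0<\alpha<n$. For integers $k\ge0$ put
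\begin{equation}\label{dk}
d_k=\bigg[\frac{\Gamma(\frac{n+2k-\alpha+2}4)}{\Gamma(\frac{n+2k+\alpha+2}4)}\bigg]^2
\Big(1+\frac{4k\alpha}{(n+2k-\alpha-2)^2}\Big)\ ,
\end{equation}
where the last factor is read as $1$ for $k=0$. The following statement
comprises Theorem~4 of \cite{B08} and the reduction to $k=0,1$ obtained there
by separate digamma estimates.

\begin{thm}[Beckner]\label{grad}
For $f\in\S(\real^n)$
\begin{gather}
\int_{\real^n}|\nabla f|^2|x|^{-\alpha}\,dx
\le4\pi^2D_\alpha\int_{\real^n}|\hatf(y)|^2|y|^{\alpha+2}\,dy\label{main}\\
D_\alpha=\pi^\alpha\max_{k\ge0}d_k=\pi^\alpha\max\{d_0,d_1\}\ .\notag
\end{gather}
The constant is best possible.
\end{thm}

To state the equivalent fractional integral inequality, Theorem~5 of
\cite{B08}, set
\begin{gather*}
K(x,y)=\frac{x\cdot y}{|x|^{1+\alpha/2}\,|x-y|^{n-\alpha}\,|y|^{1+\alpha/2}}\ ,
\qquad
A=\pi^{n/2}\,\Gamma\Big(\frac\alpha2\Big)\Big/\Gamma\Big(\frac{n-\alpha}2\Big)\ ,\\
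Q(g,h)=\int_{\real^n\times\real^n}g(x)K(x,y)h(y)\,dx\,dy\ .
\end{gather*}

\begin{thm}[Beckner]\label{sw}
For $g,h\in L^2(\real^n)$ the integral $Q(g,h)$ converges absolutely, and
\begin{equation}\label{form}
|Q(g,h)|\le A\,\pi^{-\alpha}D_\alpha\,\|g\|_2\|h\|_2\ .
\end{equation}
The constant is best possible, even for real $g=h$.
\end{thm}

The Fourier transform of the tempered distribution $|x|^{-\alpha}$ is
$\pi^\alpha A^{-1}|y|^{\alpha-n}$ \cite[Chapter V, \S1]{St}. Pairing it with
the transform of the Schwartz function $|\nabla f|^2$ gives
\begin{equation}\label{fourier}
\int_{\real^n}|\nabla f|^2|x|^{-\alpha}\,dx
=4\pi^{2+\alpha}A^{-1}\,Q(g,\bar g)\ ,\qquad g=|y|^{1+\alpha/2}\hatf\ .
\end{equation}
These $g$ include $C_c^\infty(\real^n\setminus\{0\})$, which is dense in $L^2$.
So \eqref{form} and its sharpness imply \eqref{main} and its sharpness.

\begin{lem}[Schur's test]
Let $L$ be a symmetric kernel and let $0<w<\infty$ almost everywhere. If
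$\int|L(x,y)|\,w(y)\,dy\le Cw(x)$ for almost every $x$, then
$$\int_{\real^n\times\real^n}|g(x)L(x,y)h(y)|\,dx\,dy\le C\|g\|_2\|h\|_2\ .$$
\end{lem}

\begin{proof}
Apply the Cauchy-Schwarz inequality for the measure $|L|\,dx\,dy$ to the
factors $|g(x)|\sqrt{w(y)/w(x)}$ and $|h(y)|\sqrt{w(x)/w(y)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{grad} and \ref{sw}]
The kernel $K$ is symmetric and homogeneous of degree $-n$. Since $0<\alpha<n$,
\begin{equation}\label{abs}
\int|K(x,y)|\,|y|^{-n/2}\,dy
\le|x|^{-\alpha/2}\int\frac{dy}{|x-y|^{n-\alpha}|y|^{(n+\alpha)/2}}=C|x|^{-n/2}
\end{equation}
with $C<\infty$. By the lemma, $Q$ converges absolutely on $L^2\times L^2$.

\step{1} \emph{Splitting by parity.}
For $\sigma\in\{\pm1\}^n$ and $I\subset\{1,\dots,n\}$ write
$\sigma x=(\sigma_1x_1,\dots,\sigma_nx_n)$ and $x^I=\prod_{j\in I}x_j$. Say
that $g$ has parity $I$ if $g(\sigma x)=\sigma^Ig(x)$ for all $\sigma$. Taking
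even and odd parts in each variable gives $g=\sum_Ig_I$ with $g_I$ of parity
$I$. Since $K(\sigma x,\sigma y)=K(x,y)$, the cross terms below change sign
under a coordinate reflection and so vanish:
\begin{equation}\label{split}
\|g\|_2^2=\sum_I\|g_I\|_2^2\ ,\qquad Q(g,h)=\sum_IQ(g_I,h_I)\ .
\end{equation}
If $h$ has parity $I$, the substitutions $y\to\sigma y$ show that
$\int K(x,y)h(y)\,dy$ is unchanged when $K$ is replaced by the symmetric kernel
$$K_I(x,y)=2^{-n}\sum_\sigma\sigma^IK(x,\sigma y)\ .$$

\step{2} \emph{Positivity.} We claim that
\begin{equation}\label{pos}
x^Iy^IK_I(x,y)\ge0\quad\text{almost everywhere.}
\end{equation}
Put $a=(n-\alpha)/2>0$. The binomial series for $(1-t)^{-a}$ has positive
coefficients, and
$$|x-y|^{-2a}=(|x|^2+|y|^2)^{-a}\Big(1-\frac{2x\cdot y}{|x|^2+|y|^2}\Big)^{-a}\ .$$
Multiplying out the powers of $x\cdot y$ therefore gives
$$K(x,y)=\sum_{\nu_1,\dots,\nu_n\ge0}c_\nu(|x|,|y|)\prod_{j=1}^n(x_jy_j)^{\nu_j}\ ,
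\qquad c_\nu\ge0\ .$$
The series converges absolutely for $0<|x|\ne|y|>0$, because then
$2\sum|x_jy_j|<|x|^2+|y|^2$. The average defining $K_I$ keeps exactly the terms
with $\nu_j$ odd for $j\in I$ and even for $j\notin I$. Each such monomial,
multiplied by $x^Iy^I$, is a square. This proves \eqref{pos}.

\step{3} \emph{A Gaussian integral.}
Let $k=|I|$ and $\phi_I(y)=y^I|y|^{-k-n/2}$. We claim that
\begin{equation}\label{eig}
\int_{\real^n}K(x,y)\phi_I(y)\,dy=A\,d_k\,\phi_I(x)\ .
\end{equation}
The integral converges absolutely by \eqref{abs}, and by homogeneity we may
take $|x|=1$. Set
$$p=\frac{n+2k-\alpha+2}4\ ,\qquad b=p+\frac\alpha2\ .$$
Then $a+b-n/2=p$ and $a+k+1=2p$; also $p>0$, and $p>1$ if $k\ge1$. The
integrand in \eqref{eig} is $(x\cdot y)\,y^I|x-y|^{-2a}|y|^{-2b}$. Multiply two
Euler integrals, take $r\theta$ and $r(1-\theta)$ as their variables, and
complete the square:
$$\frac{\Gamma(a)\Gamma(b)}{|x-y|^{2a}|y|^{2b}}
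=\int_0^1\!\!\int_0^\infty\theta^{a-1}(1-\theta)^{b-1}r^{a+b-1}
e^{-r\theta(1-\theta)}e^{-r|y-\theta x|^2}\,dr\,d\theta\ .$$
The integrand here is positive, so Fubini's theorem lets us integrate first in
$y$. Under the normalized Gaussian the $y_j$ are independent, with mean
$\theta x_j$ and variance $1/(2r)$. The variance enters the mean of $x_jy_jy^I$
only for the $k$ indices $j\in I$, so
$$\int_{\real^n}(x\cdot y)\,y^Ie^{-r|y-\theta x|^2}\,dy
=\Big(\frac\pi r\Big)^{n/2}\Big(\theta^{k+1}+\frac k{2r}\,\theta^{k-1}\Big)x^I\ .$$
After integration in $r$, the left side of \eqref{eig} becomes
$\pi^{n/2}x^I/(\Gamma(a)\Gamma(b))$ times
\begin{multline*}
\Gamma(p)\int_0^1\theta^{p-1}(1-\theta)^{\frac\alpha2-1}\,d\theta
+\frac k2\,\Gamma(p-1)\int_0^1\theta^{p-2}(1-\theta)^{\frac\alpha2}\,d\theta\\
=\frac{\Gamma(\frac\alpha2)\Gamma(p)^2}{\Gamma(b)}
\Big(1+\frac{k\alpha}{4(p-1)^2}\Big)=\Gamma\Big(\frac\alpha2\Big)\Gamma(b)\,d_k\ ,
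\end{multline*}
the terms with a factor $k$ being absent when $k=0$. This is \eqref{eig}.

\step{4} \emph{The inequality.}
As $\phi_I$ has parity $I$, we may replace $K$ by $K_I$ in \eqref{eig}. By
\eqref{pos} the integrand then has the sign of $\phi_I(x)$, so
$$\int_{\real^n}|K_I(x,y)|\,|\phi_I(y)|\,dy=A\,d_k\,|\phi_I(x)|$$
for almost every $x$. The lemma gives
$|Q(g_I,h_I)|\le A\,d_{|I|}\|g_I\|_2\|h_I\|_2$. Summing over $I$ by
\eqref{split} and Cauchy-Schwarz,
$$|Q(g,h)|\le A\max_{0\le k\le n}d_k\ \|g\|_2\|h\|_2\ .$$
Both \eqref{form} and \eqref{main} are now proved, with
$D_\alpha=\pi^\alpha\max_{k\ge0}d_k$.

\step{5} \emph{Sharpness.}
Fix $I$. The kernel $M(x,y)=\phi_I(x)K_I(x,y)\phi_I(y)$ is non-negative and
homogeneous of degree $-2n$, and $\int M(x,y)\,dy=A\,d_k\,\phi_I(x)^2$. Take
$g(x)=u(|x|)\phi_I(x)$ with $u(t)=e^{-\varepsilon|\ln t|}$, and note that
$u(ts)\ge u(t)u(s)$. Substituting $x=t\xi$ and $y=tz$, with $|\xi|=1$, we obtain
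\begin{align*}
Q(g,g)&\ge\int_0^\infty u(t)^2\,\frac{dt}t\
\int_{S^{n-1}}\int_{\real^n}M(\xi,z)\,u(|z|)\,dz\,d\xi\ ,\\
\|g\|_2^2&=\int_0^\infty u(t)^2\,\frac{dt}t\ \int_{S^{n-1}}\phi_I(\xi)^2\,d\xi\ ,
\end{align*}
where $d\xi$ is surface measure and the common factor equals $1/\varepsilon$.
As $\varepsilon\downarrow0$, the quotient of the right sides tends to $A\,d_k$
by monotone convergence. So the best constant in \eqref{form} is
$A\max_{0\le k\le n}d_k$.

It remains to see that $d_k<d_0$ for every $k\ge2$. With $q=p-1$,
$$d_k=\bigg[\frac{\Gamma(q)}{\Gamma(q+\frac\alpha2)}\bigg]^2\,
\frac{q^2+k\alpha/4}{q^2+(n+2k-2)\alpha/4}\ .$$
The last fraction is less than $1$. The quotient in brackets equals
$\Gamma(\frac\alpha2)^{-1}\int_0^1\theta^{q-1}(1-\theta)^{\alpha/2-1}d\theta$,
so it decreases in $q$. Since $q\ge(n-\alpha+2)/4$, its square is at most $d_0$.
\end{proof}

For $\alpha=2$ one has $d_0=16/n^2$ and $d_1=16(n+2)^{-2}(1+8(n-2)^{-2})$, and
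$d_0-d_1$ has the sign of $n^2(n-5)+4$. This recovers the Hardy-Rellich
constants of \cite{TZ} and \cite{B08}.

\begin{Cor}
For $f\in\S(\real^n)$, the best constant in
$$\int_{\real^n}|\nabla f|^2|x|^{-2}\,dx\le C\int_{\real^n}|\Delta f|^2\,dx$$
is $36/25$ for $n=3$, $1/3$ for $n=4$, and $4/n^2$ for $n\ge5$.
\end{Cor}

\section{Iterated gradients}

The proof above is complete, and this section only records a further use of
it. Let $\nabla^\ell f$ be the tensor of all partial derivatives of order
$\ell$. In \cite[\S4]{B08} the best constant for $\nabla^\ell$ is identified
for even $\ell$, where the kernel is positive. Parity covers every $\ell$. With
$e_1$ the first coordinate vector, put
$$R_\ell=\frac{\pi^\alpha}A\int_{\real^n}\Big(\frac{y_1}{|y|}\Big)^\ell
|e_1-y|^{\alpha-n}|y|^{-(n+\alpha)/2}\,dy\ .$$

\begin{thm}
For $f\in\S(\real^n)$ and integers $\ell\ge0$
$$\int_{\real^n}|\nabla^\ell f|^2|x|^{-\alpha}\,dx
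\le(4\pi^2)^\ell\max\{R_\ell,R_{\ell+1}\}
\int_{\real^n}|\hatf(y)|^2|y|^{\alpha+2\ell}\,dy\ .$$
The constant is best possible.
\end{thm}

\begin{proof}
As in \eqref{fourier}, the left side is $(4\pi^2)^\ell\pi^\alpha A^{-1}Q(g,\bar g)$,
where now $g=|y|^{\ell+\alpha/2}\hatf$ and the factor $x\cdot y/(|x||y|)$ in $K$
is raised to the power $\ell$. The bound \eqref{abs} and Steps 1 and 2 are
unaffected. For unit vectors $\xi,\eta$ and $t\ne1$, Step 2 gives
$K(\xi,t\eta)=\sum_mb_m(t)(\xi\cdot\eta)^m$ with $b_m\ge0$, uniformly in $\eta$.
Let $k=|I|$ and compare coefficients of $s^m$ in
$$\int_{\real^n}e^{s\xi\cdot z-|z|^2}z^I\,dz=\pi^{n/2}(s/2)^ke^{s^2/4}\xi^I\ .$$
In polar coordinates this yields
$\int_{S^{n-1}}(\xi\cdot\eta)^m\eta^I\,d\eta=\mu_k(m)\,\xi^I$, where
$$\mu_k(m)=\frac{2\pi^{n/2}\,m!}{2^m\,j!\,\Gamma(\frac n2+k+j)}
\quad\text{if }m=k+2j,\ j=0,1,2,\dots,$$
and $\mu_k(m)=0$ otherwise. Hence \eqref{eig} holds with $A\,d_k$ replaced by
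$$\Lambda_k=\sum_m\mu_k(m)\int_0^\infty b_m(t)\,t^{n/2-1}\,dt\ .$$
Step 4 and the first part of Step 5 show that the best constant for $Q$ is
$\max_{k\le n}\Lambda_k$. Since $\mu_{k+2}(m)\le\mu_k(m)$, this is
$\max\{\Lambda_0,\Lambda_1\}$. Evaluating \eqref{eig} at $x=e_1$ with
$I=\emptyset$ and $I=\{1\}$ gives $\Lambda_0=A\pi^{-\alpha}R_\ell$ and
$\Lambda_1=A\pi^{-\alpha}R_{\ell+1}$.
\end{proof}

\end{document}
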